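\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Schr\"odinger-Poisson standing waves that fill a well]
{Standing waves that fill a potential well for Schr\"odinger-Poisson equations in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
\[
-\eps^2\Delta u+V(x)u+\psi u=\lambda u^{p-1}+\nu u^5,\qquad -\eps^2\Delta\psi=u^2\qquad\text{in }\R^3,
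\]
where $3<p<6$, $\nu\in\{0,1\}$ and $V$ is a continuous potential with a local well. For $\nu=1$, $3<p\le4$ and large $\lambda$, He and Li found one solution, with one peak, at the bottom of the well. Under the same hypotheses we prove that the well carries a $k$-peak solution for every $k\le N/\eps$, where $N>0$. This order is optimal for uniformly bounded solutions.

We also identify the semiclassical limit. When $\eps k$ has a positive limit, $\psi$ converges to the solution of an obstacle problem and the peaks fill the support of its equilibrium measure. This set has positive volume if $V\in C^2$. All the peaks lock to one frequency, strictly above the bottom of the well. No uniqueness, nondegeneracy or symmetry of the limiting ground states is needed.

For $\nu=0$ the same method gives infinitely many positive solutions for every fixed $\eps>0$ and a class of trapping potentials with no symmetry, which includes all harmonic traps.
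\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the Schr\"odinger-Poisson equation
\begin{equation}\label{SP}
\left\{\begin{aligned}
&-\eps^2\Delta u+V(x)u+\psi u=f(u)\quad\text{in }\R^3,\\
&-\eps^2\Delta\psi=u^2\quad\text{in }\R^3,\qquad u>0,\quad u\in H^1(\R^3),\quad \psi\in D^{1,2}(\R^3),
\end{aligned}\right.
\end{equation}
where $f(t)=\lambda t_+^{p-1}+\nu t_+^5$, $\lambda>0$, $3<p<6$ and $\nu\in\{0,1\}$. For $\nu=1$ the nonlinearity has critical Sobolev growth. The hypotheses on the potential are:

\smallskip
\noindent$(V_1)$ $V\in C(\R^3)$ and $\alpha:=\inf_{\R^3}V>0$;

\noindent$(V_2)$ for some bounded domain $\Lambda$ we have $V_0:=\inf_\Lambda V<\min_{\partial\Lambda}V$.
\smallskip

\noindent We write $\mathcal M=\{x\in\Lambda:V(x)=V_0\}$.

V. Benci and D. Fortunato \cite{bf} proposed systems of this type for a charged wave interacting with its own electrostatic field. The charge density is $\eps^{-2}u^2$ and $\psi$ is its potential. The basic semiclassical questions are how many standing waves a well supports, and where they live as $\eps\to0$.

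Without the Poisson term there is a well developed answer. A. Floer and A. Weinstein \cite{fw} constructed a peak at a nondegenerate critical point of $V$. M. del Pino and P. Felmer \cite{pf} obtained a peak near $\mathcal M$ under $(V_1)$ and $(V_2)$, and J. Byeon and L. Jeanjean \cite{bj} did so for very general nonlinearities. X. Kang and J. Wei \cite{kw} showed that positive peaks can cluster at a local maximum of $V$, but not at a nondegenerate minimum.

For the autonomous Schr\"odinger-Poisson equation, D. Ruiz \cite{r} treated the powers $3<p<6$ by means of the scaling $t^2u(tx)$. X. He \cite{h} obtained single-peak solutions of \eqref{SP} at global minima of $V$ for subcritical, supercubic nonlinearities, and bounded their number from below by the topology of the set of minima.

Y. He and G. Li \cite{hl} considered $\nu=1$ and $3<p\le4$. For large $\lambda$ and small $\eps$, they proved under $(V_1)$ and $(V_2)$ that \eqref{SP} has a solution with one peak, which approaches $\mathcal M$. Their paper is our starting point.

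Coulomb repulsion is known to hold finitely many peaks apart. T. D'Aprile and J. Wei \cite{dw} constructed clusters for a constant potential. D. Ruiz and G. Vaira \cite{rv}, in the work closest to ours, constructed clusters at suitable local minima of $V$ for the system with $-\Delta\psi=u^2$. See also \cite{iv} for sign-changing clusters. In these papers the number of peaks is fixed before $\eps\to0$, and the cluster shrinks to a point. The coupling is also weaker than in \eqref{SP}, so the limiting equation is local and has a unique, nondegenerate ground state.

For fixed $\eps$, G. Li, S. Peng and S. Yan \cite{lpy} and P. d'Avenia, A. Pomponio and G. Vaira \cite{dpv} found infinitely many positive solutions when the coefficients are radial and have a prescribed expansion at infinity. For trapping potentials, Z. Liu, Z.-Q. Wang and J. Zhang \cite{lwz} found infinitely many sign-changing solutions.

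We show that the solution of \cite{hl} has the smallest possible number of peaks in a family of order $1/\eps$ positive solutions, whose limits are governed by a free boundary problem. Two objects enter the statement.

The first is the limiting problem
\begin{equation}\label{lim}
-\Delta U+aU+\phi U=f(U),\qquad-\Delta\phi=U^2,\qquad U\in H^1(\R^3).
\end{equation}
Let $E(a)$ be its ground state level, defined in \eqref{Edef} below. Put $E^*=\infty$ if $\nu=0$ and $E^*=\frac13S^{3/2}$ if $\nu=1$, where $S$ is the Sobolev constant. We assume the usual compactness condition
\begin{equation}\label{H}
E(V_0)<E^*.
\end{equation}
It holds for every $\lambda>0$ if $\nu=0$ or $p>4$. It holds for large $\lambda$ if $\nu=1$ and $3<p\le4$, and this is the role of the largeness of $\lambda$ in \cite{hl}. Set
\[
a^*=\sup\{a<\min\nolimits_{\partial\Lambda}V:\ E(a)<E^*\}>V_0 .
\]
For $V_0\le a<a^*$, let $S_a$ be the set of ground states of \eqref{lim} with $\int xU^2=0$. Let $m_-(a)$ and $m_+(a)$ be the minimum and the maximum of $\int U^2$ on $S_a$.

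The second object is an obstacle problem. Let $\Psi_a$ be the least nonnegative superharmonic function on $\R^3$ such that $V+\Psi_a\ge a$ in $\Lambda$. Set
\[
\mu_a=-\Delta\Psi_a,\qquad Q(a)=\mu_a(\R^3),\qquad K_a=\{x\in\overline\Lambda:\ V(x)+\Psi_a(x)=a\}.
\]
Thus $\mu_a$ is the classical equilibrium distribution of the charge $Q(a)$ in the well, and it is supported in $K_a$. Note that $\mu_{V_0}=0$ and $K_{V_0}=\mathcal M$. Finally, put
\[
N_-(a)=\frac{Q(a)}{m_+(a)},\qquad N_+(a)=\frac{Q(a)}{m_-(a)},\qquad N^*=\sup_{V_0\le a<a^*}N_-(a)>0 .
\]
We shall see that each $n\in[0,N^*)$ determines exactly one $a=a(n)\in[V_0,a^*)$ with $N_-(a)\le n\le N_+(a)$. We have $a(0)=V_0$, and $a(n)>V_0$ for $n>0$.

\begin{theorem}\label{T1}
Assume $(V_1)$, $(V_2)$ and \eqref{H}, and let $0<N<N^*$. There are $\eps^*,C_1,C_2>0$ with the following property. For every $\eps\in(0,\eps^*)$ and every integer $1\le k\le N/\eps$, there are a solution $(u_{\eps,k},\psi_{\eps,k})$ of \eqref{SP} and points $x_1,\dots,x_k\in\Lambda$ such that
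\[
0<u_{\eps,k}(x)\le C_1\sum_{i=1}^k\exp\Bigl(-\frac{C_2}{\eps}|x-x_i|\Bigr).
\]
Different values of $k$ give different solutions. If $\eps\to0$ and $\eps k\to n$, then, with $a=a(n)$:

\noindent$(i)$ $\min_{i\ne j}|x_i-x_j|/\eps\to\infty$, and there are $U_i\in S_a$, depending on $\eps$, such that
\[
\Bigl\|u_{\eps,k}-\sum_{i=1}^kU_i\Bigl(\frac{\cdot-x_i}{\eps}\Bigr)\Bigr\|_{L^\infty(\R^3)}\to0;
\]
$(ii)$ $\psi_{\eps,k}\to\Psi_a$ in $L^r_{\rm loc}(\R^3)$ for all $1\le r<\infty$, and $\max_i\dist(x_i,K_a)\to0$;

\noindent$(iii)$ the measures $\eps^{-2}u_{\eps,k}^2\,dx$ and $\eps\sum_i\|U_i\|_2^2\,\delta_{x_i}$ converge weakly to $\mu_a$, and their total masses converge to $Q(a)$.

If $V\in C^2$, we may also require $|x_i-x_j|\ge C_2\eps^{1/3}$ for $i\neq j$.
\end{theorem}

For $V\in C^2$ and $n>0$, the regularity theory of the obstacle problem gives $\mu_a=\one_{K_a}\Delta V\,dx$. So the solutions concentrate on a set of positive volume, and the peaks need not be near critical points of $V$. For example, let $V=V_0+|x|^2$ and let $\Lambda$ be a large ball. Then the charge fills the ball of radius $\sqrt{(a-V_0)/3}$ with constant density $6$. The profile of a peak is determined by the common frequency $a$, and not by $V(x_i)$.

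Our second result needs neither a small parameter nor symmetry. Let $w$ be the positive radial solution of $-\Delta w+w=\lambda w^{p-1}$ in $H^1(\R^3)$, which is unique by \cite{k}.

\begin{theorem}\label{T2}
Let $\nu=0$, $3<p<6$ and $\lambda,\eps>0$. Suppose that $V\in C^2(\R^3)$ is positive, that $V(x)\to\infty$ as $|x|\to\infty$, and that
\begin{equation}\label{trap}
|\nabla^2V|+\frac{|\nabla V|^2}{V}\le CV^\theta\qquad\text{for some }0\le\theta<\frac2{p-2}.
\end{equation}
Then \eqref{SP} has infinitely many solutions. More precisely, for every large $A$ there are a solution $(u_A,\psi_A)$ and points $x_1,\dots,x_{k_A}$ such that, as $A\to\infty$, we have $k_A\to\infty$, $\sqrt A\min_{i\ne j}|x_i-x_j|\to\infty$ and
\[
\Bigl\|A^{-\frac1{p-2}}u_A-\sum_{i=1}^{k_A}w\Bigl(\frac{\sqrt A}{\eps}(\cdot-x_i)\Bigr)\Bigr\|_\infty+\frac1A\|\psi_A-\Psi_A\|_\infty\to0 .
\]
Here $\Psi_A$ is the least superharmonic majorant of $(A-V)_+$.
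\end{theorem}

Condition \eqref{trap} holds with $\theta=0$ for every harmonic trap. If $p\le4$, it holds for $(1+|x|^2)^{s}$ with any $s>0$.

\begin{remark}
(a) The order $1/\eps$ is optimal for uniformly bounded solutions. Let $u\le M$ solve \eqref{SP}, and let $x_1,\dots,x_k\in\Lambda$ be local maxima of $u$ at mutual distance at least $2\eps$. At these points $\alpha+\psi\le f(u)/u$, so $u(x_i)\ge c$ and $\psi(x_i)\le C(M)$. Since $-\eps^2\Delta u\le C(M)u$, the mean value inequality gives $\int_{B_\eps(x_i)}u^2\ge c(M)\eps^3$. Hence $\psi(x_1)\ge c(M,\Lambda)\eps k$, and $k\le C(M,\Lambda)/\eps$. By counting volume, the spacing $\eps^{1/3}$ is also optimal when $n>0$. We do not claim that the constant $N^*$ is optimal among all solutions.

(b) Suppose that $V$ is coercive and that $\nu=0$ or $p>4$. By \eqref{Nmono} below, $N_-(a)$ grows at least like $\sqrt a$. Taking $\Lambda$ to be a large ball, we may then prescribe any $N>0$.
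\end{remark}

There are two main difficulties. (i) The Coulomb term survives in \eqref{lim}, and uniqueness and nondegeneracy of its ground states are not available under \eqref{H}. This rules out a Lyapunov-Schmidt reduction. (ii) The energy is of order $k$, and each peak feels the others at order one. An error $o(1)$ per peak is therefore not small in total, so the methods of \cite{bj,hl}, which work in an $H^1$-neighborhood of an approximate solution, do not apply.

The proof runs as follows. After rescaling, we consider sums of $k$ dilated ground states plus a remainder that is small in $L^\infty$. We maximize the energy over the $k$ dilation parameters and minimize over everything else. The key observation is that in the variables $\tau_i=t_i^3$, where $t_i$ is Ruiz's parameter, the energy of each peak and each pair interaction $\tau_i^{1/3}\tau_j^{1/3}/|y_i-y_j|$ are concave. So the energy is concave in $\tau$, uniformly in $k$. This lets us remove one peak and insert it elsewhere with an error independent of $k$. It follows that every peak nearly minimizes the potential created by $V$ and the other peaks. This one inequality separates the peaks, identifies their profiles and produces the obstacle problem.

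For local equations, unboundedly many peaks were obtained in \cite{lnw,cps,aw}. Adding one peak at a time is an idea we take from \cite{cps,aw}. Our separation argument adapts the superharmonicity argument of E. H. Lieb for classical point charges; see \cite{lry}.

Section 2 collects preliminary facts, and Section 3 treats the limiting problem. Theorem~\ref{T1} is proved in Section 4 and Theorem~\ref{T2} in Section 5.

\section{Preliminaries}

We write $F(t)=\int_0^tf$ and
\[
\Gamma(x)=\frac1{4\pi|x|},\qquad\phi_u=\Gamma*u^2,\qquad D(\rho,\rho')=\int(\Gamma*\rho)\rho',\qquad m(u)=\int u^2 .
\]
We abbreviate $D(\rho)=D(\rho,\rho)$, and $\|\cdot\|$ is the norm of $H^1(\R^3)$. The first lemma is standard; see \cite{r,zz}.

\begin{lemma}\label{Lcoul}
We have $|D(\rho,\rho')|\le C\|\rho\|_{6/5}\|\rho'\|_{6/5}$ and $\|\Gamma*\rho\|_\infty\le\|\rho\|_1+\|\rho\|_\infty$. If $u_n\rightharpoonup u$ in $H^1$ and $u_n\to u$ a.e., then $D(u_n^2)=D(u^2)+D((u_n-u)^2)+o(1)$.
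\end{lemma}

\begin{lemma}\label{Lobs}
Let $\Omega\subset B_{r_0}(0)$ be open, and let $W>0$ be continuous with $W\ge a_1$ on $\partial\Omega$. For $0<a\le a_1$, the function $(a-W)_+\one_\Omega$ has a least superharmonic majorant $\Psi_a$. It is continuous, and $\Psi_a=\Gamma*\mu_a$ for a finite measure $\mu_a\geq0$ supported in $\{x\in\overline\Omega:W+\Psi_a=a\}$. For $a<a'\le a_1$,
\begin{equation}\label{Psimono}
\Psi_a\le\frac a{a'}\Psi_{a'},\qquad\Psi_{a'}\le\Psi_a+(a'-a)\min\{1,r_0/|x|\}.
\end{equation}
In particular $Q(a)=\mu_a(\R^3)$ is continuous and $Q(a)/a$ is nondecreasing.
\end{lemma}

\begin{proof}
The obstacle is continuous with compact support, so the first assertions are classical facts on reduced functions \cite{cc}. Each right-hand side in \eqref{Psimono} is a superharmonic majorant of the obstacle defining the left-hand side. Finally, $Q(a)=\lim_{|x|\to\infty}4\pi|x|\Psi_a(x)$.
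\end{proof}

Next is the standard regularity theorem for two constant obstacles \cite{ks,t}.

\begin{lemma}\label{LLS}
Let $v\in H^1(\R^3)$, $|v|\le\delta$ and $g\in L^\infty_{\rm loc}$. Suppose that $\int\nabla v\cdot\nabla h\ge\int gh$ for all compactly supported $h\in H^1$ with $|v+h|\le\delta$. Then $v\in W^{2,r}_{\rm loc}$ for all $r<\infty$, $-\Delta v=g\one_{\{|v|<\delta\}}$, and $\pm g\ge0$ a.e. on $\{v=\pm\delta\}$.
\end{lemma}

\begin{lemma}\label{Lsum}
Let $R\ge2$, $e^{-\sqrt R}\le\kappa\le1$ and $\omega=\kappa R^{-3/2}$. Let $y,y_1,\dots,y_k$ have mutual distances at least $R$. Put $d_j=|y-y_j|$ and $\Sigma=1+\kappa\sum_jd_j^{-1}$. Then, with an absolute constant $C$,
\[
\kappa\sum_jd_j^{-2}\le C\Sigma\,\omega^{1/2},\qquad\kappa^2\sum_jd_j^{-2}+\kappa\sum_jd_j^{-3}\le C\Sigma\,\omega .
\]
\end{lemma}

\begin{proof}
At most $C(t/R)^3$ of the points lie in $B_t(y)$. Splitting the sums at $d_j=r:=(R^3/\kappa)^{1/2}$, we get
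\begin{align*}
\kappa\sum d_j^{-2}&\le C\kappa rR^{-3}+\Sigma/r\le C\Sigma\,\kappa^{1/2}R^{-3/2},\\
\kappa\sum d_j^{-3}&\le C\kappa R^{-3}\log(2r/R)+\Sigma/r^2\le C\Sigma\,\kappa R^{-5/2}.\qedhere
\end{align*}
\end{proof}

\section{The limiting problem}

To treat both theorems together, we introduce a coupling constant $\kappa\in[0,1]$. For a constant or a function $a$, put
\[
I_a(u)=\frac12\int(|\nabla u|^2+au^2)+\frac\kappa4D(u^2)-\int F(u).
\]
We usually omit $\kappa$ from the notation. Let $u_\tau(x)=\tau^{2/3}u(\tau^{1/3}x)$ and $q=(2p-3)/3\in(1,3)$. For constant $a>0$,
\begin{equation}\label{scale}
I_a(u_\tau)=\tau\Bigl(\frac12\int|\nabla u|^2+\frac\kappa4D(u^2)\Bigr)+\frac a2\tau^{1/3}m(u)-\frac\lambda p\tau^q\int u_+^p-\frac\nu6\tau^3\int u_+^6 .
\end{equation}
If $u_+\ne0$, this is strictly concave in $\tau>0$ and has a unique maximum point. Following \cite{r,hl}, put $G_a(u)=\frac d{d\tau}I_a(u_\tau)|_{\tau=1}$, $M_a=\{u\neq0:G_a(u)=0\}$ and
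\begin{equation}\label{Edef}
E(a)=E_\kappa(a)=\inf_{M_a}I_a=\inf_{u_+\ne0}\max_{\tau>0}I_a(u_\tau).
\end{equation}
This level is nondecreasing and upper semicontinuous in $(a,\kappa)$. In Section 1 we had $\kappa=1$.

From now on we fix $0<a_0<a_1$ with $E_1(a_1)<E^*$, and we let $(a,\kappa)$ range over $[a_0,a_1]\times[0,1]$. Let $S_{a,\kappa}$ be the set of minimizers of $I_a$ on $M_a$ with $\int xU^2=0$, and let $\cS$ be the union of these sets. The next result is a uniform version of the existence and compactness results in \cite[Section 3]{hl}.

\begin{proposition}\label{Pcomp}
$(i)$ $E_\kappa(a)$ is continuous. Suppose that $(\alpha_n,\kappa_n)\to(a,\kappa)$ and that, with coupling $\kappa_n$, we have $u_n\in M_{\alpha_n}$ and $I_{\alpha_n}(u_n)\to E_\kappa(a)$. Then a subsequence of translates of $u_n$ converges in $H^1$ to an element of $S_{a,\kappa}$.

\noindent$(ii)$ The elements of $S_{a,\kappa}$ are positive critical points of $I_a$. The set $\cS$ is compact in $H^1$, and there are $C,\sigma>0$ such that
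\begin{equation}\label{Udecay}
\sum_{l=0}^4|\nabla^lU(x)|\le Ce^{-\sigma|x|}\qquad\text{for all }U\in\cS .
\end{equation}
\end{proposition}

\begin{proof}
On $M_a$ we have $I_a(u)=I_a(u)-G_a(u)/q\ge c\|u\|^2$. Sobolev's inequality also gives $\|u\|\ge c$ and $\int F(u)\ge c$ there. So for $u\in M_a$ of bounded energy, the maximum point of \eqref{scale} stays bounded when $(a,\kappa)$ is changed. Hence $E$ is Lipschitz in $(a,\kappa)$.

Put
\[
K(u)=I_a(u)-G_a(u)=\frac a3m(u)+(q-1)\frac\lambda p\int u_+^p+\frac\nu3\int u_+^6 .
\]
Since $K(u_\tau)$ increases with $\tau$,
\begin{equation}\label{Kineq}
u\ne0,\quad G_a(u)\le0\quad\Longrightarrow\quad K(u)\ge E(a).
\end{equation}
The sequence $u_n$ is bounded, $G_a(u_n)\to0$ and $K(u_n)\to E(a)$.

Suppose that $u_n\to0$ in $L^p$ along a subsequence. Then $\nu=1$, $\int(u_n)_+^6\ge c$, and $\int|\nabla u_n|^2\le\int(u_n)_+^6+o(1)$. Thus $\int(u_n)_+^6\ge S^{3/2}-o(1)$ and $E(a)\ge E^*$, which is false. By Lions' lemma \cite{l}, after translations and along a subsequence, $u_n\rightharpoonup U\ne0$.

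Let $r_n=u_n-U$. By the Brezis-Lieb lemma and Lemma~\ref{Lcoul},
\[
G_a(U)+G_a(r_n)\to0,\qquad K(U)+K(r_n)\to E(a).
\]
So $K(r_n)<E(a)$ for large $n$, and $G_a(r_n)\ge0$ by \eqref{Kineq}. Therefore $G_a(U)\le0$, $K(U)\ge E(a)$ and $K(r_n)\to0$. Since $K(U_\tau)$ is strictly increasing, $K(U)=E(a)$ forces $G_a(U)=0$. Hence $G_a(r_n)\to0$, and $r_n\to0$ in $H^1$.

Suppose that a minimizer $U$ satisfies $I_a'(U)h<0$ for some $h$. Let $\beta\geq0$ be a cut-off function with $\beta(1)=1$, supported near $1$. For small $t>0$ the path $\tau\mapsto U_\tau+t\beta(\tau)h$ stays below $E(a)$ and still crosses $M_a$. This is impossible, so $I'_a(U)=0$. The maximum principle gives $U>0$.

By the convergence just proved, suitable translates of all the minimizers form a relatively compact subset of $H^1$. The Brezis-Kato argument \cite[Lemma 2.4]{hl} shows that they are uniformly bounded and tend to zero at infinity uniformly. Comparison gives uniform exponential decay. Since $p>3$, the function $f''$ is locally H\"older continuous, and Schauder estimates give the decay of four derivatives. The centers of mass are therefore bounded and continuous, so we may center the minimizers.
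\end{proof}

By the Pohozaev identity every nontrivial solution lies on $M_a$. So $S_a=S_{a,1}$ is indeed the set of centered ground states of \eqref{lim}.

\begin{lemma}\label{Lmono}
Let $a_0\le a<a'\le a_1$, $U\in S_{a,\kappa}$ and $U'\in S_{a',\kappa}$. Then
\[
E(a')-E(a)\ge c(a'-a),\qquad\frac{m(U')}{\sqrt{a'}}\le\frac{m(U)}{\sqrt a}.
\]
\end{lemma}

\begin{proof}
By \eqref{scale}, the function $(\tau,\beta)\mapsto I_{\beta^{2/3}}(U_\tau)$ is jointly concave. Its $\tau$-derivative vanishes at $(1,a^{3/2})$. It lies below its tangent plane there, so
\[
E(a')\le E(a)+\frac{m(U)}{3\sqrt a}\bigl(a'^{3/2}-a^{3/2}\bigr).
\]
The same holds with $(a,U)$ and $(a',U')$ interchanged, which gives the first claim. Adding the two inequalities gives the second.
\end{proof}

Together with Lemma~\ref{Lobs}, this yields, in the notation of Section 1,
\begin{equation}\label{Nmono}
N_+(a)\le\sqrt{a/a'}\,N_-(a')<N_-(a')\qquad\text{for }V_0\le a<a'<a^* .
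\end{equation}
Thus $a(n)$ is unique. Its existence will follow from the proof of Theorem~\ref{T1}.

By compactness we can fix $\cT=[\tau_-,\tau_+]$, with $0<\tau_-<1<\tau_+$, and $c_0>0$ such that, for all $U\in\cS$ and all $(a,\kappa)$ in our range,
\begin{equation}\label{Tdef}
G_a(U_{\tau_-})\ge c_0,\qquad G_a(U_{\tau_+})\le-c_0,\qquad\frac{d^2}{d\tau^2}I_0(U_\tau)\le-2c_0\quad\text{on }\cT .
\end{equation}
We decrease $\sigma$ so that $\sigma^2\le a_0/2$ and \eqref{Udecay} holds for all $U_\tau$ with $\tau\in\cT$.

\section{Proof of Theorem~\ref{T1}}

Fix $b_0,b_1$ with $a_0<b_0<b_1<a_1$. After rescaling, both theorems concern the equation
\begin{equation}\label{eqW}
-\Delta u+W(x)u+\kappa\phi_uu=f(u).
\end{equation}
Its functional is $J=I_W$ on $H=\{u\in H^1:\int Wu^2<\infty\}$. We assume that $W$ is continuous, $\inf W>0$, $\Omega$ is a bounded open set, and
\begin{equation}\label{slow}
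\begin{gathered}
e^{-\sqrt R}\le\kappa\le1,\qquad W\ge b_0\ \text{ in }\R^3\setminus\Omega,\qquad W\ge a_1\ \text{ on }\partial\Omega,\\
|W-\widetilde W|+|\nabla\widetilde W|^2+|\nabla^2\widetilde W|\le\gamma\kappa R^{-3}\quad\text{on }\{\dist(\cdot,\Omega)\le R\}
\end{gathered}
\end{equation}
for some $\widetilde W\in C^2$.

We first fix $\gamma$ small, then a large number $L$, and finally we take $R$ large. Put
\[
\delta=L^{-10},\qquad\omega=\kappa R^{-3/2}.
\]
The constants $c,C$ depend only on $f,a_0,b_0,b_1,a_1$. The constants $C_L$, and those in $O(\cdot)$, may also depend on $L$. We write $\eta$ for positive quantities that tend to $0$ as $R\to\infty$ with $L$ fixed. We write $o_L(1)$ for quantities that become arbitrarily small when $L$, and then $R$, is large. \emph{All these bounds are uniform in $k$, $\kappa$, $W$ and $\Omega$.} Note that $e^{-cR}=O(\omega)$.

Let $\chi$ be a smooth cut-off function equal to $1$ on $B_{L-1}(0)$ and supported in $B_L(0)$. Let $\zeta$ be one equal to $1$ on $B_{R/4}(0)$ and supported in $B_{R/4+1}(0)$. Both take values in $[0,1]$, and their derivatives are bounded independently of $L$ and $R$. For $U\in\cS$ put $U^\tau=\chi U_\tau$.

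A \emph{configuration with $k\geq0$ peaks} is a family $P=(v;y_1,U_1;\dots;y_k,U_k)$ with
\[
v\in H,\quad|v|\le\delta,\quad U_i\in\cS,\quad y_i\in\overline\Omega,\quad|y_i-y_j|\ge R\ \ (i\ne j).
\]
We call $B_i=B_L(y_i)$ the \emph{cores}. A point $y\in\overline\Omega$ is \emph{vacant} for $P$ if $|y-y_i|\ge R$ for all $i$. For $\tau\in\cT^k$ define
\[
u_P(\tau)=v+\sum_iU_i^{\tau_i}(\cdot-y_i),\qquad\Phi(P)=\max_{\tau\in\cT^k}J(u_P(\tau)),\qquad e_k=\inf_P\Phi(P).
\]
If there is no configuration with $k$ peaks, then $e_k=\infty$. The norm $|\tau|$ is the Euclidean one.

The charge $\rho_i=u_P(\tau)^2\one_{B_i}$ depends only on $\tau_i$. It satisfies $\int\rho_i\ge c$ and $\int|\partial_{\tau_i}^l\rho_i|\le C$ for $l\le2$. Hence
\begin{equation}\label{philow}
\phi_{u_P(\tau)}(x)\ge c\sum_j\frac1{L+|x-y_j|}.
\end{equation}
Suppose that $y$ is vacant and $\kappa\phi_{u_P(\tau')}(y)\le a_1$. Then Lemma~\ref{Lsum} gives, on $B_{R/2}(y)$,
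\begin{equation}\label{phidiff}
\kappa|\phi_{u_P(\tau)}-\phi_{u_P(\tau')}|\le C\kappa\sum_j\frac{|\tau_j-\tau_j'|}{|y-y_j|}\le C\omega^{1/2}|\tau-\tau'| .
\end{equation}

\begin{lemma}\label{Lconc}
For every configuration, the Hessian of $\tau\mapsto J(u_P(\tau))$ is at most $-c_0\,\mathrm{Id}$ on $\cT^k$.
\end{lemma}

\begin{proof}
Let $\rho_0$ be the restriction of $v^2$ to the complement of the cores. Up to a term independent of $\tau$, $J(u_P(\tau))$ equals
\[
\sum_i\Bigl(T_i+\frac12\int W\rho_i+\frac\kappa2D(\rho_i,\rho_0)\Bigr)+\frac\kappa2\sum_{i<j}D(\rho_i,\rho_j),
\]
where $T_i=\int_{B_i}(\frac12|\nabla u_P|^2-F(u_P))+\frac\kappa4D(\rho_i)$. In $T_i$ we integrate the mixed gradient term by parts, so that no derivative falls on $v$. By \eqref{Udecay}, \eqref{Tdef} and $|v|\le\delta$, we get $T_i''\le-2c_0+o_L(1)$. Likewise,
\[
\int\rho_i=m(U_i)\tau_i^{1/3}+o_L(1)\quad\text{in }C^2(\cT).
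\]
So $W(y_i)\int\rho_i$ is concave. By \eqref{slow} it differs from $\int W\rho_i$ by at most $\eta$ in $C^2(\cT)$.

If $|x-y_i|\ge L^2$, then
\[
(\Gamma*\rho_i)(x)=\Gamma(x-y_i)\bigl(m(U_i)\tau_i^{1/3}+o_L(1)\bigr)\quad\text{in }C^2(\cT),
\]
which is concave in $\tau_i$. The part of $\rho_0$ in $B_{L^2}(y_i)$ has potential at most $C\delta^2L^4$. Thus the second derivative of $D(\rho_i,\rho_0)$ is at most $o_L(1)$. Finally,
\[
D(\rho_i,\rho_j)=\Gamma(y_i-y_j)\bigl(m(U_i)m(U_j)(\tau_i\tau_j)^{1/3}+o_L(1)\bigr)\quad\text{in }C^2(\cT^2).
\]
The Hessian of $(\tau_i\tau_j)^{1/3}$ is negative definite on $\cT^2$. So every pair term is concave, and no error has to be summed over the pairs.
\end{proof}

In particular the maximum point $\tau^*$ is unique, and
\begin{equation}\label{gap}
J(u_P(\tau))\le\Phi(P)-\frac{c_0}2|\tau-\tau^*|^2 .
\end{equation}

\begin{lemma}\label{Lmin}
If $e_k<\infty$, then $e_k$ is attained. For a minimizer $P$, the function $u=u_P(\tau^*)$ satisfies
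\begin{equation}\label{VI}
J'(u)h\ge0\qquad\text{for all }h\in H\text{ with }|v+h|\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
The functions $u_P(\tau)$ are uniformly bounded, and outside a fixed ball they satisfy $F(u_P)\le\frac14Wu_P^2$. So along a minimizing sequence $v$ is bounded in $H$. We may assume that $v$ converges weakly and a.e., and that the $y_i$ and $U_i$ converge. For each $\tau$, $J(u_P(\tau))$ is lower semicontinuous along the sequence, by dominated convergence in the ball and Fatou's lemma outside. Hence so is $\Phi$, and the limit is a minimizer.

Now replace $v$ by $v+th$, $0<t<1$, and let $\tau^t$ be the new maximum point. By uniqueness $\tau^t\to\tau^*$ as $t\to0$. Moreover,
\[
J(u_P(\tau^t)+th)\ge e_k\ge J(u_P(\tau^t)).
\]
Dividing the difference by $t$ and letting $t\to0$ gives \eqref{VI}.
\end{proof}

The next lemma finds room for a new peak.

\begin{lemma}\label{Lvac}
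Let $P$ be any configuration, $\tau\in\cT^k$ and $\cA=W+\kappa\phi_{u_P(\tau)}$. Let $x\in\Omega$ satisfy $\cA(x)\le a_1-1/R$. Then there is a vacant point $y$ with $\cA(y)\le\cA(x)+O(\omega)$. If $|x-y_j|\le3R$ for some $j$, we can achieve $\cA(y)\le\cA(x)-c\kappa/R$.
\end{lemma}

\begin{proof}
Let $\mathcal O=\Omega\cap\bigcup_jB_{10R-L}(y_j)$. If $x\notin\mathcal O$, take $y=x$. Otherwise let $\vartheta$ be the uniform probability density on $B_{10R}(0)$, and put
\[
\widetilde\cA=\widetilde W+\kappa\,\Gamma*\Bigl(\rho_0+\sum_j\rho_j*\vartheta\Bigr).
\]
In $\mathcal O$ we have $\Delta\widetilde\cA\le(3\gamma-c)\kappa R^{-3}$. We fix $\gamma$ so that this is negative. Then there is $y\in\partial\mathcal O$ with $\widetilde\cA(y)\le\widetilde\cA(x)$.

By Newton's theorem, $\Gamma-\Gamma*\vartheta$ is nonnegative and vanishes outside $B_{10R}(0)$. It is at least $c/R$ in $B_{4R}(0)$ and at most $CL^2R^{-3}$ outside $B_{10R-2L}(0)$. Hence $\widetilde\cA(x)\le\cA(x)+\gamma\kappa R^{-3}$, with an additional gain $c\kappa/R$ if $|x-y_j|\le3R$ for some $j$.

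By \eqref{slow}, it follows that $y\notin\partial\Omega$. So $y\in\Omega$ and $|y-y_j|\ge10R-L$ for all $j$. Only boundedly many $y_j$ lie in $B_{11R}(y)$, and therefore $\cA(y)\le\widetilde\cA(y)+O(\kappa R^{-3})$.
\end{proof}

From now on $e_k<\infty$, $P$ is a minimizer, $u=u_P(\tau^*)$ and $\cA=W+\kappa\phi_u$. We also assume that
\begin{equation}\label{alt}
\text{either}\quad W\ge b_0\ \text{ in }\R^3,\qquad\text{or}\quad e_{k+1}-e_k\ge E(b_0).
\end{equation}
The second alternative is needed only for Theorem~\ref{T2}.

\begin{lemma}\label{Ldecay}
We have $\cA\ge b':=(a_0+b_0)/2$ in $\R^3$. The function $u$ belongs to $W^{2,r}_{\rm loc}$ for all $r<\infty$ and solves \eqref{eqW} outside the cores. Moreover,
\begin{equation}\label{decay}
|v(x)|\le\delta\sum_je^{-\sigma(|x-y_j|-L)},\qquad|u(x)|+u(x)^2\le C_L\sum_je^{-\sigma|x-y_j|}.
\end{equation}
In particular $u=0$ if $k=0$.
\end{lemma}

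\begin{proof}
Suppose that $\cA(x)<b'$. Then $x\in\Omega$, and the second alternative in \eqref{alt} holds. Lemma~\ref{Lvac} gives a vacant $y$ with $\cA(y)\le b'+\eta$. The charge in $B_{L^2}(y)$ has potential at most $C\delta^2L^4$. On $B_L(y)$, the potential of the remaining charge varies by a factor $1+o_L(1)$. So $\cA\le b'+o_L(1)$ on $B_L(y)$.

Add to $P$ a peak $(y,U)$ with $U\in S_{b_0,\kappa}$, leaving $v$ unchanged. By \eqref{phidiff}, \eqref{gap} and $|v|\le\delta$,
\[
J\bigl(u_P(\tau)+U^s(\cdot-y)\bigr)\le e_k-\frac{c_0}2|\tau-\tau^*|^2+I_{b'}(U_s)+C\omega^{1/2}|\tau-\tau^*|+o_L(1).
\]
Since $I_{b'}(U_s)\le E(b_0)-c$ for $s\in\cT$, we get $e_{k+1}-e_k<E(b_0)$. This contradiction proves $\cA\ge b'$.

By \eqref{VI}, Lemma~\ref{LLS} applies with $g=\Delta(u-v)-\cA u+f(u)$. Outside the cores, $u=v$ and $|f(v)|\le a_0|v|/2$. So $\pm g<0$ at points there with $v=\pm\delta$, and such points form a null set. Thus \eqref{eqW} holds outside the cores, and $-\Delta|v|+\frac{a_0}2|v|\le0$ there. The first bound in \eqref{decay} is a supersolution, and it is at least $\delta$ on the cores. Comparison proves \eqref{decay}.
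\end{proof}

We now remove one peak. For $1\le i\le k$ let $\zeta_i=\zeta(\cdot-y_i)$. Let $P_i$ be obtained from $P$ by deleting $(y_i,U_i)$ and replacing $v$ by $(1-\zeta_i)v$. When $\tau$ is an argument of $u_{P_i}$, its $i$-th entry is omitted. Put
\[
u_i=u_{P_i}(\tau^*)=(1-\zeta_i)u,\qquad\cA_i=W+\kappa\phi_{u_i},\qquad\ell_i=\cA_i(y_i).
\]
Thus $\ell_i$ is the potential felt by the $i$-th peak. By \eqref{decay},
\begin{equation}\label{self}
0\le\cA(x)-\cA_i(x)\le\frac{C_L\kappa}{1+|x-y_i|}.
\end{equation}
It is convenient to put $P_0=P$, $u_0=u$, $\cA_0=\cA$ and $\ell_0=0$.

\begin{lemma}\label{Lins}
Let $0\le i\le k$.

\noindent$(i)$ For all $\tau$, we have $J(u_{P_i}(\tau))\le J(u_i)-\frac{c_0}4|\tau-\tau^*|^2+C_L(1+\ell_i)\omega$.

\noindent$(ii)$ Let $y$ be vacant for $P_i$ and $a=\cA_i(y)$. There is $\xi\in\R^3$ with $|\xi|\le C_L(1+a)\omega^{1/2}$ such that, on $B_{R/3}(y)$, we have $\cA_i\le C_L(1+a)$ and
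\begin{equation}\label{taylor}
|\cA_i(x)-a-\xi\cdot(x-y)|\le C_L(1+a)\,\omega\,(1+|x-y|^2).
\end{equation}
$(iii)$ If moreover $a\in[a_0,a_1]$, there is a configuration $P'$, with one more peak than $P_i$, such that
\[
\Phi(P')\le J(u_i)+E(a)+C_L(1+\ell_i)\omega .
\]
\end{lemma}

\begin{proof}
$(i)$ For $i=0$ this follows from \eqref{gap}. Let $i\ge1$ and $j\ne i$. By \eqref{self}, the $\tau_j$-derivatives of $J(u_P(\tau))$ and $J(u_{P_i}(\tau))$ at $\tau^*$ differ by $O(\kappa/|y_i-y_j|)$. The first of them, multiplied by $\tau_j-\tau_j^*$, is nonpositive. Lemma~\ref{Lconc} for $P_i$ therefore gives
\[
J(u_{P_i}(\tau))\le J(u_i)+C_L\kappa\sum_{j\ne i}\frac{|\tau_j-\tau^*_j|}{|y_i-y_j|}-\frac{c_0}2|\tau-\tau^*|^2 .
\]
Now use Young's inequality, \eqref{philow} and Lemma~\ref{Lsum}.

$(ii)$ By \eqref{decay} we can write $u_i^2=\rho'+\rho''$. Here $\rho''$ is $O(e^{-cR})$ in $L^1\cap L^\infty$, while $\rho'$ vanishes in $B_{R/2}(y)$ and $0\le\rho'\le C_L\sum_{j\ne i}e^{-\sigma|x-y_j|}$. Hence, on $B_{R/3}(y)$,
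\[
|\nabla^l(\Gamma*\rho')|\le C_L\sum_{j\ne i}|y-y_j|^{-1-l},\qquad l=0,1,2 .
\]
Apply Taylor's formula to $\widetilde W+\kappa\,\Gamma*\rho'$, using \eqref{slow}, \eqref{philow} and Lemma~\ref{Lsum}.

$(iii)$ Take $U\in S_{a,\kappa}$. Add the peak $(y,U)$ to $P_i$, and add $(\zeta U-U^1)(\cdot-y)$ to its remainder. This function is bounded by $Ce^{-\sigma L}\le\delta/2$, and the old remainder is $O(e^{-cR})$ on $B_{R/3}(y)$. So we obtain a configuration $P'$, with
\[
u_{P'}(\tau,s)=u_{P_i}(\tau)+Y_s,\qquad Y_s=(\zeta U+U^s-U^1)(\cdot-y).
\]
The overlap of the two summands is exponentially small. Integrating the mixed gradient term by parts and using \eqref{phidiff}, we get
\begin{equation}\label{split1}
J(u_{P'}(\tau,s))\le J(u_{P_i}(\tau))+I_{\cA_i}(Y_s)+C_L\omega^{1/2}|\tau-\tau^*|+O(\omega).
\end{equation}
The function $s\mapsto I_a(U+U^s-U^1)$ has value $E(a)$ and derivative $0$ at $s=1$. By \eqref{Tdef}, its second derivative is at most $-c_0$. Since $U$ is centered, $|\int(x-y)Y_s^2|\le C|s-1|+O(e^{-cR})$. So \eqref{taylor} gives
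\[
I_{\cA_i}(Y_s)\le E(a)-\frac{c_0}2(s-1)^2+C_L\omega^{1/2}|s-1|+O(\omega)\le E(a)+O(\omega).
\]
Insert this and $(i)$ in \eqref{split1}, and maximize over $\tau$.
\end{proof}

The following proposition is the heart of the proof. In it, $\Psi_b$ is the function of Lemma~\ref{Lobs} for $(W,\Omega)$, and $\cB=\bigcup_iB_{\sqrt R}(y_i)$.

\begin{proposition}\label{Pmain}
Let $k\ge1$. Assume \eqref{alt} and $e_k-e_{k-1}\le E(b_1)$. Then $u$ is a positive solution of \eqref{eqW}. The number $b=\min_{\overline\Omega}\cA$ lies in $[b',b_1+\eta]$, and:

\noindent$(a)$ $e_k-e_{k-1}\ge E(b)-\eta$ and $e_{k+1}-e_k\le E(b)+\eta$.

\noindent$(b)$ $B_R(y_i)\subset\Omega$, and $|y_i-y_j|>2R$ for $i\ne j$. There are $y_i'\in B_1(y_i)$ and $U_i'\in S_{\alpha_i,\kappa_i}$, with $|\alpha_i-b|+|\kappa_i-\kappa|\le\eta$, such that
\[
\Bigl\|u-\sum_iU_i'(\cdot-y_i')\Bigr\|_\infty\le\eta .
\]
$(c)$ $\kappa\phi_u\ge\Psi_b$ in $\R^3$, and $\kappa\phi_u\le(1+\eta)\Psi_{b+\eta}$ outside $\cB$. For $|x-y_i|\le\sqrt R$,
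\[
\cA(x)\le b+\eta+\frac{C_L\kappa}{1+|x-y_i|}.
\]
\end{proposition}

\begin{proof}
Fix $i\ge1$. For $s\in\cT$ put $z_s=\zeta_iv+U_i^s(\cdot-y_i)$. On the support of $\zeta_i$, \eqref{decay} gives
\[
|v|\le\delta\min\{1,2e^{-\sigma(|x-y_i|-L)}\}.
\]
Hence $\|\zeta_iv\|_2=o_L(1)$, $c\le m(z_s)\le C$ and $|z_s|\le C_Le^{-\sigma|x-y_i|}$. Also, the center of mass $\bar y_s$ of $z_s^2$ satisfies $|\bar y_s-y_i|=o_L(1)$.

\medskip
\noindent\textbf{Step 1}: \emph{$\ell_i$ is bounded.}
The function $u_i+z_s$ is $u_P(\tau)$ with $\tau_i=s$ and $\tau_j=\tau^*_j$ for $j\neq i$. We have $u_iz_s=\zeta_i(1-\zeta_i)v^2\ge0$ and
\[
\int\nabla u_i\cdot\nabla z_s=\int\zeta_i(1-\zeta_i)|\nabla v|^2-\frac12\int(1-2\zeta_i)(\Delta\zeta_i)v^2\ge-O(e^{-cR}).
\]
The overlap also contributes only $O(e^{-cR})$ to $\int F$. So \eqref{gap} yields
\begin{equation}\label{remove}
e_k\ge J(u_i)+I_{\cA_i}(z_s)+\frac{c_0}2(s-\tau_i^*)^2-O(\omega)\qquad\text{for all }s\in\cT .
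\end{equation}
By Lemma~\ref{Lins}$(i)$, $e_{k-1}\le J(u_i)+\eta(1+\ell_i)$. The point $y_i$ is vacant for $P_i$, so \eqref{taylor} and \eqref{remove} give
\begin{equation}\label{crude}
I_{\ell_i}(z_s)\le e_k-e_{k-1}+\eta(1+\ell_i).
\end{equation}
The left-hand side is at least $c\ell_i-C$. Hence $\ell_i\le C$.

By \eqref{taylor} again,
\begin{equation}\label{flat}
|\cA_i-\ell_i|\le\eta\qquad\text{on }\overline{B_{\sqrt R}(y_i)} .
\end{equation}
The charge $u^2-u_i^2$ is bounded by $C$ in $L^1\cap L^\infty$, so $\cA\le C$ on this ball. From \eqref{self}, \eqref{flat} and Lemma~\ref{Ldecay} we also get
\begin{equation}\label{Ailow}
\cA_i\ge b'-\eta>a_0\qquad\text{in }\R^3 .
\end{equation}

\medskip
\noindent\textbf{Step 2}: \emph{$\ell_i\le b_1+\eta$.}
Take $h=-\zeta_i^2v$ in \eqref{VI}. With $\varphi=U_i^{\tau_i^*}(\cdot-y_i)$, this gives
\[
\int|\nabla(\zeta_iv)|^2\le\int|\nabla\zeta_i|^2v^2+\int\bigl(|\Delta\varphi|+\cA\varphi+\zeta_i^2f(u)\bigr)|v|\le\eta+C\delta .
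\]
Thus
\begin{equation}\label{zclose}
\|z_s-(U_i)_s(\cdot-y_i)\|=o_L(1)\qquad\text{uniformly in }s\in\cT .
\end{equation}
By \eqref{Tdef}, for all $a\in[a_0,a_1]$,
\begin{equation}\label{cross}
G_a(z_{\tau_-})\ge c_0/2,\qquad G_a(z_{\tau_+})\le-c_0/2 .
\end{equation}
Take $a=\min\{\ell_i,a_1\}$, and choose $s$ with $z_s\in M_a$. Then \eqref{crude} gives $E(a)\le E(b_1)+\eta$. By Lemma~\ref{Lmono} we must have $a=\ell_i$, and
\begin{equation}\label{ell}
\ell_i\le b_1+\eta,\qquad E(\ell_i)\le e_k-e_{k-1}+\eta .
\end{equation}
In particular $W(y_i)\le b_1+\eta$. By \eqref{slow}, $W<a_1$ on $B_R(y_i)$, so $B_R(y_i)\subset\Omega$.

\medskip
\noindent\textbf{Step 3}: \emph{The exchange inequality.}
The number $\cA_i(\bar y_s)$ depends continuously on $s$ and lies in $[a_0,a_1]$. By \eqref{cross}, there is $s_0$ such that $z_{s_0}\in M_{\bar a}$, where $\bar a=\cA_i(\bar y_{s_0})$. Since $\bar y_{s_0}$ is the center of mass, the linear term in \eqref{taylor} cancels and
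\[
I_{\cA_i}(z_{s_0})=I_{\bar a}(z_{s_0})+O(\omega).
\]
The configuration in Lemma~\ref{Lins}$(iii)$ has $k$ peaks, so its value is at least $e_k$. Compare it with \eqref{remove}, and recall \eqref{Ailow}. For every $y$ that is vacant for $P_i$ and satisfies $\cA_i(y)\le a_1$, we obtain
\begin{equation}\label{exch}
E(\bar a)\le I_{\bar a}(z_{s_0})\le E(\cA_i(y))-\frac{c_0}2(s_0-\tau_i^*)^2+O(\omega).
\end{equation}

Suppose that $|y_i-y_j|\le2R$ for some $j\ne i$. Lemma~\ref{Lvac}, applied to $P_i$ and $x=\bar y_{s_0}$, gives a vacant $y$ with $\cA_i(y)\le\bar a-c\kappa/R$. Then \eqref{exch} and Lemma~\ref{Lmono} imply $\kappa/R=O(\kappa R^{-3/2})$. This is false for large $R$. Hence $|y_i-y_j|>2R$.

\medskip
\noindent\textbf{Step 4}: \emph{Each peak is close to a ground state.}
Take $y=y_i$ in \eqref{exch}. Since $|\bar a-\ell_i|\le\eta$, we find $I_{\bar a}(z_{s_0})\le E(\bar a)+\eta$ and $|s_0-\tau_i^*|\le\eta$. By \eqref{cross}, $\tau_i^*$ is an interior point of $\cT$. By Proposition~\ref{Pcomp}$(i)$, there are $y_i'$ and $U_i'\in S_{\alpha_i,\kappa_i}$ such that
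\begin{equation}\label{H1close}
\|z_{\tau_i^*}-U_i'(\cdot-y_i')\|+|\alpha_i-\ell_i|+|\kappa_i-\kappa|\le\eta .
\end{equation}
Both $(U_i)_{\tau_i^*}$ and $U_i'$ are centered and satisfy \eqref{Udecay}. So \eqref{zclose} implies $|y_i'-y_i|=o_L(1)$.

On $B_{R/4}(y_i)$ we have $u=z_{\tau_i^*}$, and $|\Delta u|\le C_L$ by Lemmas~\ref{LLS} and~\ref{Lins}$(ii)$. Interior gradient estimates turn \eqref{H1close} into
\begin{equation}\label{Linfclose}
|u-U_i'(\cdot-y_i')|\le\eta\qquad\text{on }B_{\sqrt R}(y_i).
\end{equation}

\medskip
\noindent\textbf{Step 5}: \emph{$u$ is a solution.}
Let $B=B_{L+1}(y_i)$, and let $h\in H^1_0(B)$ solve
\[
-\Delta h+h=-\Delta u+\cA u-f(u)\quad\text{in }B .
\]
Then $J'(u)h=\|h\|^2$, and $\|h\|$ is the norm of $J'(u)$ on $H^1_0(B)$. From \eqref{flat}, \eqref{H1close} and the equation for $U_i'$, we get $\|h\|\le\eta$. The right-hand side above is bounded by $C_L$, so $|\nabla h|\le C_L$. Hence $\|h\|_\infty\le\eta$. We claim that $h=0$.

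For $0<t<1$, define $P'$ by replacing $(y_i,U_i)$ with $(y_i',U_i')$, and $v$ with
\[
v'=v+U_i^{\tau_i^*}(\cdot-y_i)-(U_i')^1(\cdot-y_i')-th .
\]
Outside $B$ we have $v'=v$. In $B$, \eqref{Linfclose} gives $|v'|\le\eta+Ce^{-\sigma L}\le\delta$. By Steps 2 and 3 the new center is admissible. So $P'$ is a configuration. Let $\tau^\circ$ be $\tau^*$ with its $i$-th entry replaced by $1$. Then $u_{P'}(\tau^\circ)=u-th$.

On $B$ we have $\cA\le C$, and $u$ is bounded by $C$ in $L^2(B)\cap L^\infty(B)$. So $J''(u-th)$ is bounded on $H_0^1(B)$ by a constant independent of $L$. Hence
\begin{equation}\label{descent}
J(u-th)\le e_k-(t-Ct^2)\|h\|^2 .
\end{equation}

Next we estimate the derivatives of $J(u_{P'}(\tau))$ at $\tau^\circ$. Put
\[
Z=s\,\partial_sU_i^s(\cdot-y_i)\big|_{s=\tau_i^*},\qquad Z'=\partial_s(U_i')^s(\cdot-y_i')\big|_{s=1}.
\]
Both belong to $H^1_0(B)$, and $J'(u)Z=0$ because $\tau_i^*$ is interior. Note that $s\,\partial_sU_s=\frac23U_s+\frac13x\cdot\nabla U_s$. Therefore \eqref{zclose}, \eqref{H1close}, \eqref{Udecay} and interpolation give $\|Z'-Z\|=o_L(1)$. So the $i$-th derivative satisfies
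\[
|J'(u-th)Z'|\le|J'(u)(Z'-Z)|+Ct\|h\|\le(o_L(1)+Ct)\|h\| .
\]
For $j\ne i$, the $j$-th derivative differs from that of $J(u_P(\tau))$ at $\tau^*$ by at most $C\kappa t\|h\|/|y_i-y_j|$.

Arguing as in Lemma~\ref{Lins}$(i)$, we conclude from Lemmas~\ref{Lconc} and~\ref{Lsum} that
\[
\Phi(P')\le J(u-th)+(o_L(1)+Ct^2)\|h\|^2 .
\]
Together with \eqref{descent} and $\Phi(P')\ge e_k$, this gives
\[
\bigl(t-Ct^2-o_L(1)\bigr)\|h\|^2\le0 .
\]
Since $C$ is independent of $L$, we can fix $t$ small and then $L$ large. It follows that $h=0$.

Thus $u$ solves \eqref{eqW} near each core, and by Lemma~\ref{Ldecay} it does so in $\R^3$. Testing with $u_-$ gives $u\ge0$, and the strong maximum principle gives $u>0$.

\medskip
\noindent\textbf{Step 6}: \emph{All peaks have the same frequency.}
Evaluating \eqref{self} and \eqref{flat} on $\partial B_{\sqrt R}(y_i)\subset\Omega$, we get $b\le\ell_i+\eta\le b_1+\eta$. So $\cA$ attains the value $b$ at a point of $\Omega$. Lemma~\ref{Lvac} gives a point $y$, vacant for $P$, with $\cA(y)\le b+\eta$. It is also vacant for $P_i$, and $\cA_i(y)\le\cA(y)$. By \eqref{exch} and Lemma~\ref{Lmono}, $\ell_i\le b+\eta$. Hence
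\[
|\ell_i-b|\le\eta\qquad\text{for all }1\le i\le k .
\]
Now $(a)$ follows from \eqref{ell} and from Lemma~\ref{Lins}$(iii)$ with $i=0$. Part $(b)$ follows from Steps 2--4 and \eqref{decay}. The last inequality in $(c)$ follows from \eqref{self} and \eqref{flat}.

The function $\kappa\phi_u$ is positive and superharmonic, and it is at least $b-W$ in $\Omega$. So $\kappa\phi_u\ge\Psi_b$. For the upper bound, let $\phi'=\Gamma*(u^2\one_\cB)$. It is harmonic outside $\overline\cB$ and vanishes at infinity. On $\partial\cB$,
\[
\kappa\phi'\le\kappa\phi_u\le b+\eta-W\le\Psi_{b+\eta}.
\]
Hence $\kappa\phi'\le\Psi_{b+\eta}$ outside $\cB$. By \eqref{decay}, $u^2\le\eta\sum_je^{-\sigma|x-y_j|/2}$ outside $\cB$. So \eqref{philow} gives $\phi_u-\phi'\le\eta\phi_u$, and $(c)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
\textbf{Step 1}: \emph{The parameters.}
Choose $V_0<\hat a<b_1<a_1<a^*$ with $N_-(\hat a)>N$. Put $a_0=\alpha/2$, $b_0=\alpha$ and
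\[
\kappa=1,\qquad W(x)=V(\eps x),\qquad\Omega=\Lambda/\eps .
\]
Let $\widetilde W$ be a mollification of $W$ at unit scale. Since $V$ is uniformly continuous near $\overline\Lambda$, \eqref{slow} holds for some $R=R(\eps)\to\infty$ with $R\le\eps^{-2/3}$. If $V\in C^2$, we take instead $\widetilde W=W$ and $R$ equal to a small multiple of $\eps^{-2/3}$. The first alternative in \eqref{alt} holds.

Call $k\ge1$ \emph{good} if $e_k<\infty$ and $e_k-e_{k-1}\le E(b_1)$. For a good $k$, Proposition~\ref{Pmain} gives a solution of \eqref{SP}:
\[
u_{\eps,k}(x)=u(x/\eps),\qquad\psi_{\eps,k}(x)=\phi_u(x/\eps),\qquad x_i=\eps y_i' .
\]
We return to the notation $\Psi_a$, $Q(a)$ of Section 1. The corresponding objects for $(W,\Omega)$ are $\Psi_a(\eps\,\cdot)$ and $Q(a)/\eps$. Note that $b\ge V_0$.

\medskip
\noindent\textbf{Step 2}: \emph{The total charge.}
Letting $|x|\to\infty$ in Proposition~\ref{Pmain}$(c)$ gives
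\begin{equation}\label{charge}
Q(b)\le\eps\,m(u)\le(1+\eta)Q(b+\eta).
\end{equation}
By Proposition~\ref{Pmain}$(b)$ and \eqref{decay},
\begin{equation}\label{masses}
\Bigl|\int_{B_{\sqrt R}(y_i)}u^2-m(U_i')\Bigr|\le\eta,\qquad\int_{\R^3\setminus\cB}u^2\le\eta k .
\end{equation}
Consider any sequence $\eps\to0$ with good $k\le N/\eps$, such that $\eps k\to n$ and $b\to a$. By Proposition~\ref{Pcomp}, the distance from $U_i'$ to $S_a$ in $H^1\cap L^\infty$ tends to $0$, uniformly in $i$. So \eqref{charge} and \eqref{masses} give $n\,m_-(a)\le Q(a)\le n\,m_+(a)$, that is,
\begin{equation}\label{count}
N_-(a)\le n\le N_+(a).
\end{equation}
By \eqref{Nmono}, $a<\hat a$. Consequently, for small $\eps$, every good $k\le N/\eps$ has $b<\hat a$.

\medskip
\noindent\textbf{Step 3}: \emph{Induction on $k$.}
For $k=0$ we have $u=0$ and $e_0=0$. Lemma~\ref{Lins}$(iii)$, at a point of $\mathcal M/\eps$, gives $e_1\le E(V_0)+\eta$. So $k=1$ is good. If $k\le N/\eps$ is good, Step 2 and Proposition~\ref{Pmain}$(a)$ give
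\[
e_{k+1}-e_k\le E(\hat a)+\eta\le E(b_1).
\]
So $k+1$ is good. Thus, for small $\eps$, every integer $1\le k\le N/\eps$ is good.

The exponential bound follows from \eqref{decay}. We have $|x_i-x_j|\ge\eps R$, which gives both separation statements. For a fixed small $t>0$, $k$ is the largest number of points of $\{u\ge t\}$ with mutual distances at least $R$. So different values of $k$ give different solutions.

\medskip
\noindent\textbf{Step 4}: \emph{The limit.}
Let $\eps k\to n$. Every limit point of $b$ satisfies \eqref{count}. This proves that $a(n)$ exists, and by uniqueness $b\to a=a(n)$. Replacing each $U_i'$ by a nearby $U_i\in S_a$, and using \eqref{Udecay}, we obtain $(i)$.

By Proposition~\ref{Pmain}$(c)$ and \eqref{Psimono}, $\psi_{\eps,k}$ is uniformly bounded, and $\psi_{\eps,k}-\Psi_a\to0$ uniformly outside $\eps\cB$. The volume of $\eps\cB$ is at most $Ck\eps^3R^{3/2}\to0$. This gives the convergence in $L^r_{\rm loc}$. On $\partial B_{\eps\sqrt R}(\eps y_i)$ we have $b\le V+\Psi_b\le b+\eta$. Hence $(V+\Psi_a)(x_i)\to a$ uniformly in $i$, and $(ii)$ follows.

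Finally, $\eps^{-2}u_{\eps,k}^2=-\Delta\psi_{\eps,k}\to\mu_a$ in the sense of distributions. The total masses converge by \eqref{charge}. Together with \eqref{masses}, this proves $(iii)$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}

Here the large frequency $A$ plays the role of the semiclassical parameter.

\begin{proof}[Proof of Theorem~\ref{T2}]
Dilations preserve \eqref{trap}, so we may assume $\eps=1$. The substitution $u_A(x)=A^{1/(p-2)}u(\sqrt A\,x)$ turns \eqref{SP} into \eqref{eqW}, with
\[
W(x)=\frac1AV\Bigl(\frac x{\sqrt A}\Bigr),\qquad\kappa=A^{\frac2{p-2}-2},\qquad\psi_A(x)=A\kappa\,\phi_u(\sqrt A\,x).
\]
Since $p>3$, $\kappa\to0$ as $A\to\infty$. Take
\[
a_0=\tfrac14,\quad b_0=\tfrac12,\quad b_1=2,\quad a_1=3,\qquad\Omega=\{W<3\},\qquad R=(\log A)^3 .
\]
For large $A$ we have $\kappa\ge e^{-\sqrt R}$. On $\{W\le4\}$, \eqref{trap} gives
\[
|\nabla W|^2+|\nabla^2W|\le CA^{\theta-2}\le\gamma\kappa R^{-3}.
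\]
The gradient bound shows that $\{W\le4\}$ contains the $R$-neighborhood of $\Omega$. So \eqref{slow} holds with $\widetilde W=W$.

Since $\Omega$ is bounded, $e_k$ is finite for only finitely many $k$. Choose $k\ge0$ to minimize $e_k-kE(1)$. Then $e_{k+1}-e_k\ge E(1)$, so \eqref{alt} holds. If $k=0$, Lemma~\ref{Ldecay} gives $u=0$ and $W\ge b'$. This is false for large $A$, because $W(0)=V(0)/A$. Hence $k\ge1$ and $e_k-e_{k-1}\le E(1)$.

Proposition~\ref{Pmain} now gives a positive solution $u$. By its part $(a)$, $|E(b)-E(1)|\le\eta$. So $b\to1$ by Lemma~\ref{Lmono}. Positive solutions of $-\Delta U+U=\lambda U^{p-1}$ in $H^1$ are radial about a point and unique \cite{gnn,k}, so $S_{1,0}=\{w\}$. Part $(b)$ therefore gives the stated profile and separation, with $x_i=y_i'/\sqrt A$.

Part $(c)$, \eqref{Psimono} and $\kappa\to0$ show that $\kappa\phi_u$ differs uniformly by $o(1)$ from the least superharmonic majorant of $(1-W)_+$. That is, $\|\psi_A-\Psi_A\|_\infty=o(A)$. Finally, by \eqref{decay},
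\[
1-o(1)\le b-W(0)\le\kappa\phi_u(0)\le C_L\kappa k ,
\]
so $k\to\infty$. Since $\|u_A\|_\infty\to\infty$, there are infinitely many solutions.
\end{proof}

\end{document}
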